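\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\WWKL}{\mathsf{WWKL}_0}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proofclaim}{\begin{trivlist}\item[]\emph{Proof.}}{\hfill$\Diamond$\end{trivlist}}

\begin{document}

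\title{The reverse mathematics of almost everywhere\\ convergence theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many theorems of analysis say that a family of convolution operators converges almost everywhere on every function in $L^p$. Examples are the differentiation theorems of Lebesgue and of Jessen, Marcinkiewicz and Zygmund, and the Carleson--Hunt theorem. We classify all statements of this kind at once. For $1<p<\infty$, each is equivalent over $\RCA$ to $\WWKL$ together with an arithmetical maximal inequality. The same holds for functions of bounded variation when the kernels concentrate at the origin. For $1<p<\infty$ we also find the points at which these theorems hold for computable data. A point satisfies all the true ones if and only if it is Oberwolfach random. So a Martin-L\"of random point violates one of them if and only if it computes every $K$-trivial set. For a true theorem about a sequence of operators that converges on trigonometric polynomials at a computable rate, the good points are exactly the Martin-L\"of random ones.
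\end{abstract}

\tableofcontents

\section{Introduction}

Reverse mathematics measures a theorem by the axioms that must be added to the base system $\RCA$ in order to prove it \cite{SOSOA}. For theorems saying that something happens almost everywhere, the answer has often been the system $\WWKL$ of Yu and Simpson \cite{YS}, which amounts to the existence of Martin-L\"of random reals. Nies, Triplett and Yokoyama \cite{NTY} showed this for the differentiability of functions of bounded variation, although the Jordan decomposition used in the textbook proof needs $\WKL$. Other answers do occur in measure theory: forms of the dominated convergence theorem need $2$-random reals \cite{ADR}.

Such results have been obtained one theorem at a time. We treat a whole class of theorems, delimited only by the form of their statements. We show that all of them need the same set existence axiom, and we identify the randomness notion that belongs to the class.

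\subsection{The axiomatic strength of convergence theorems}

A difference quotient of a function $F$ is the convolution of $dF$ with the normalised indicator of an interval. Other kernels give averages over boxes, Fej\'er and Poisson means, partial sums of Fourier series, and so on. We call any family of kernels that reproduces trigonometric polynomials in the limit a \emph{method}. The kernels need not be positive or bounded in $L^1$. Each method and each exponent $p$ give a statement: the method converges almost everywhere on every function in $L^p$. In dimension one, functions in $L^p$ are presented through their primitives. These are continuous functions of bounded $p$-variation in the sense of F.~Riesz, and $p=1$ is the case of bounded variation.

Our first main result is Theorem~\ref{thm:RM}. For $p>1$, $\RCA$ proves for every method that
\[
\text{the convergence statement}\quad\Longleftrightarrow\quad \WWKL+\text{a maximal inequality}.
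\]
It makes no difference whether one asks for convergence almost everywhere or at a single point. Once two constants are fixed, the inequality is a $\Pi^0_1$ statement about step functions. So each true theorem in the class holds in exactly the $\omega$-models of $\WWKL$, however hard its proof may be. For $p=1$ we obtain the same equivalence for methods whose kernels concentrate at the origin. This includes the result of \cite{NTY} on Lebesgue's theorem in the case of effectively uniformly continuous functions. We do not examine which maximal inequalities, such as that of Carleson and Hunt, are themselves provable in $\RCA$.

The maximal inequality is extracted by the random translation argument of Stein~\cite{Stein}. In the converse direction we show that among several independent random points at least one is a point of convergence. This device goes back to Figueira et al.\ \cite{FHMNN}, and Nies and Shafer \cite{NS} brought it into reverse mathematics. For $p=1$ we also follow \cite{NTY} in taking a Jordan decomposition in a larger model.

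\subsection{The randomness needed for convergence theorems}

Every computable function of bounded variation is differentiable at $z$ if and only if $z$ is Martin-L\"of random \cite{Demuth,BMN}. For functions that are computable in the norm of $L^p$, a stronger condition than ours, the Lebesgue differentiation theorem and Carleson's theorem correspond to Schnorr randomness \cite{PRS,FMR}. Franklin, Rodriguez and Rojas \cite{FRR} reach Martin-L\"of randomness with limits of computable sequences whose increments have summable norms.

Oberwolfach randomness has a different origin. Bienvenu, Greenberg, Ku\v{c}era, Nies and Turetsky \cite{BGKNT} introduced it, and proved that a Martin-L\"of random set fails to be Oberwolfach random exactly when it computes all $K$-trivial sets. They showed that it suffices for the convergence of left-c.e.\ martingales. Miyabe, Nies and Zhang \cite{MNZ} used the maximal ergodic inequality to show that it suffices for Birkhoff's theorem for lower semicomputable functions; see also \cite{Veltri}. We know of no earlier result showing that it is \emph{necessary} for convergence theorems of analysis.

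Our second main result, Theorem~\ref{thm:OW}, gives such a characterisation. For every $p>1$, a point is Oberwolfach random if and only if it satisfies all true convergence theorems of our class for computable methods and computable functions. Truth is the only hypothesis on the theorems. For sufficiency we use an effective form of Nikishin's exhaustion argument \cite{Nikishin}. For necessity we convert a test into a method, and prove by a covering argument that this method converges almost everywhere on all of $L^p$.

Most classical methods are sequences that converge on trigonometric polynomials at a computable rate. For these we prove a dichotomy (Theorem~\ref{thm:ML}). The set of points at which such a method converges on all computable functions is either empty or the set of Martin-L\"of random points. Results of this type are often derived from upcrossing or variation inequalities, as in \cite{Vyugin}, and for Fourier series one such inequality is available \cite{OSTTW}. Our proof needs no such inequality for the method.

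\section{Preliminaries}

We fix a standard integer $d\ge1$ and a standard rational $p\ge1$, with conjugate exponent $q$. If $p=1$ we assume $d=1$. Let $\T=(\R/\Z)^d$, with Lebesgue measure $\lambda$. Functions are complex valued. A \emph{cube of rank $m$} is a closed dyadic cube of side $2^{-m}$. The operator $E_m$ replaces a function by its averages over these cubes. A \emph{polynomial} is a trigonometric polynomial with coefficients in $\Q[i]$, and $e_M(x)=\exp(2\pi iMx_1)$. A continuous function is \emph{effectively uniformly continuous} if it comes with a modulus of uniform continuity. Integrals and suprema of such functions exist in $\RCA$.

\subsubsection*{Functions and kernels}

The definitions of functions, kernels and methods are made in $\RCA$.

\begin{definition}
A \emph{$p$-bounded function} is a sequence $f=(f_m)_{m\in\N}$ of step functions such that $f_m=E_mf_{m+1}$ and, for some $a$, $\|f_m\|_p\le a$ for all $m$. We then write $\|f\|_p\le a$. If $p=1$ we also require that the primitives $\int_0^xf_m$ converge uniformly on $[0,1]$, with a modulus.
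\end{definition}

For $d=1$, the $f_m$ are the dyadic slopes of an effectively uniformly continuous function $F$ for which the sums $\sum|F(t_{i+1})-F(t_i)|^p/(t_{i+1}-t_i)^{p-1}$ are bounded. For $p>1$, the $p$-bounded functions code the bounded linear functionals on $L^q$, so classically they are just the elements of $L^p$. For $p=2$ one may equally well give the Fourier coefficients and a bound on the sum of their squared moduli. We call $f$ \emph{computable} if the sequence $(f_m)$ is. Its norm need not be computable.

A \emph{kernel} $k$ is given by a rapidly converging Cauchy sequence of rational step functions in the norm $\|\cdot\|_q$. For $p$-bounded $f$, the convolutions $k*f_m$ converge uniformly, with a modulus, to an effectively uniformly continuous function $k*f$. For $p>1$ this follows from H\"older's inequality, as $E_m$ approximates the translates of $k$ uniformly well. For $p=1$ it follows because a step kernel acts as a finite difference of the primitive.

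\subsubsection*{Methods}

\begin{definition}
A \emph{method} $T$ consists of a sequence of kernels $(k_n)$ and an unbounded \emph{level function} $\ell\colon\N\to\N$, subject to the following condition, where $T_nf=k_n*f$. For each polynomial $P$ and $\eps>0$ there is $L$ such that $\|T_nP-P\|_\infty\le\eps$ whenever $\ell(n)\ge L$.

The method is \emph{sequential} if $\ell(n)=n$. For $p=1$, it is \emph{local} if for each $\eta>0$ there is $L$ such that $|k_n|\le\eta$ outside $[-\eta,\eta]$ whenever $\ell(n)\ge L$.

We say that $T$ \emph{converges on $f$ at $z$} if for each $\eps>0$ there is $L$ such that $|T_nf(z)-T_{n'}f(z)|\le\eps$ whenever $\ell(n),\ell(n')\ge L$. Otherwise it \emph{diverges}.
\end{definition}

As with pseudo-differentiability in \cite{NTY}, we do not ask that the limit exist as a real in the model. Here are some examples.
\begin{itemize}
\item Take the normalised indicators of the rational intervals containing $0$, with higher levels for shorter intervals. This method is local, and convergence is pseudo-differentiability of the primitive.
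\item In dimension $d$, take boxes with sides parallel to the axes in place of intervals, with higher levels for smaller diameters. This gives the strong differentiation theorem \cite{JMZ}.
\item The Fej\'er and Poisson kernels give local methods.
\item The Dirichlet kernels give the Carleson--Hunt theorem \cite{Carleson,Hunt}. Cubic, spherical and Bochner--Riesz summation of multiple Fourier series also give sequential methods.
\end{itemize}

\subsubsection*{Measure and the maximal inequality}

An open set $V$ is given by a list of open rational boxes, and $\lambda(V)\le a$ means that all finite unions from the list have measure at most $a$. Put $T^*_Lf=\sup_{\ell(n)\ge L}|T_nf|$. The open set $\{T_L^*f>\eps\}$ is given by listing the boxes on whose closure some inequality $|T_nf|>\eps$ with $\ell(n)\ge L$ has been verified.

\begin{definition}
A method satisfies the \emph{maximal inequality} if there are $L$ and $C$ such that $\lambda\{T^*_Lg>1\}\le C\|g\|_p$ for all rational step functions $g$.
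\end{definition}

For given $L$ and $C$ this is $\Pi^0_1$. Finitely many boxes that are listed for $f$ are also listed for a close rational approximation to a late $f_m$. So, within $\RCA$, the inequality yields
\begin{equation}\label{eq:max}
\lambda\{T^*_Lf>\eps\}\le Ca/\eps\qquad\text{whenever }\|f\|_p\le a.
\end{equation}
Following \cite[Section 6.2]{NTY}, $T$ converges on $f$ \emph{almost surely} if every open set containing all points of convergence has measure $1$. Here the measure of a set is the supremum over its codes; in $\WWKL$ all codes agree. In the standard model we call $T$ \emph{valid} if it converges almost everywhere on every $p$-bounded function.

\subsubsection*{Randomness}

We identify points of $\T$, or of a power of $\T$, with bit sequences by interleaving binary expansions. Points with a rational coordinate are never random. Over $\RCA$, $\WWKL$ is equivalent to the existence of a Martin-L\"of random relative to each set \cite{YS}. We use three facts from \cite[Sections 4.2 and 6.2]{NTY}.
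\begin{enumerate}
\item[(F1)] $\WKL$ proves that for each real-valued continuous $F$ of bounded variation there is a nondecreasing $G$, defined on the rationals, with $F(b)-F(a)\le G(b)-G(a)$ for $a<b$.
\item[(F2)] (Simpson and Yokoyama \cite{SY}.) Each countable $(M,\mathcal S)\models\WWKL$ has an extension $(M,\widehat{\mathcal S})\models\WKL$ such that for every $A\in\widehat{\mathcal S}$, some $Z\in\mathcal S$ is Martin-L\"of random relative to $A$.
\item[(F3)] (Ku\v{c}era's lemma.) $\RCA$ proves that if $U$ is open of measure less than $1$ and $Z$ is Martin-L\"of random relative to $U$, then some tail of $Z$ lies outside $U$.
\end{enumerate}

A \emph{left-c.e.\ bounded test} is a decreasing sequence $(U_n)$ of uniformly effectively open sets such that $\lambda(U_n)\le\beta-\beta_n$, where $(\beta_n)$ is a bounded nondecreasing computable sequence of reals with limit $\beta$. Lowering the $\beta_n$ slightly, one can take them to be rational. A point is \emph{Oberwolfach random} if it lies in $\bigcap_nU_n$ for no such test \cite[Section~2]{BGKNT}. Such points are Martin-L\"of random. We also use the following combination of results of Bienvenu, H\"olzl, Miller and Nies \cite{BHMN} and of Khan and Miller \cite{Khan}; both are stated in \cite[Section~2]{MNZ}.
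\begin{enumerate}
\item[(F4)] If $Z\in2^\N$ is Martin-L\"of random and computes $\emptyset'$, then there is a $\Pi^0_1$ class $\mathcal P\ni Z$ whose relative measure in the cylinder $[Z{\upharpoonright}n]$ does not tend to $1$.
\end{enumerate}

\section{Divergence within $\RCA$}

Both constructions in this section use oscillation to hide a new summand from the operators already considered. If $\varphi$ is a polynomial, then for fixed $n$ and $m$ the functions $T_n(e_M\varphi)$ and $E_m(e_M\varphi)$ tend to $0$ uniformly as $M\to\infty$. This is the Riemann--Lebesgue lemma, which for step functions is a direct calculation.

\begin{lemma}[$\RCA$]\label{lem:test}
Let $T$ be a method and $(U_k)$ a Martin-L\"of test relative to some set. There is a $p$-bounded $f$, computable from $T$ and the test, such that $T$ diverges on $f$ at every point of $\bigcap_kU_k$.
\end{lemma}

\begin{proof}
A $2$-bounded function on the circle is $1$-bounded, so we may assume $p>1$. Thin out the test so that $\lambda(U_k)^{1/p}\le2^{-k}$. Write $U_k=\bigcup_iA_{k,i}$, where the $A_{k,i}$ are finite unions of cubes with disjoint interiors. List all these sets as $(A_t)$, with $A_{k,i}$ at an index $t\ge k$. Each point of $\bigcap_k U_k$ lies in $A_t$ for arbitrarily large $t$, and $\|\sum_{t<u}\ind_{A_t}\|_p\le2$ for all $u$.

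Choose polynomials $\varphi_t$ with $|\varphi_t|>1/2$ on $A_t$ and $\|\varphi_t-\ind_{A_t}\|_p<2^{-t}$. We define $b_t=e_{M_t}\varphi_t$, $h_t=b_0+\dots+b_t$ and indices $n_t$ by recursion. First choose $M_t$ so that $E_tb_t$ and all $T_{n_j}b_t$ with $j<t$ have supremum norm less than $2^{-t}$. Then choose $n_t$ with $\ell(n_t)\ge t$ and $\|T_{n_t}h_t-h_t\|_\infty<2^{-t}$. These conditions are $\Sigma^0_1$ and can always be met, so the recursion is available in $\RCA$.

We have $\|h_t\|_p\le4$, and $f_m=\sum_tE_mb_t$ converges with a modulus. So $f=(f_m)$ is $p$-bounded and $T_nf=\lim_tT_nh_t$. It follows that $\|T_{n_t}f-h_t\|_\infty\le2^{1-t}$. Hence for $z\in A_t$ and $t\ge1$,
\[
|T_{n_t}f(z)-T_{n_{t-1}}f(z)|\ge1/2-6\cdot2^{-t}.\qedhere
\]
\end{proof}

\begin{lemma}[$\RCA$]\label{lem:stein}
If a method $T$ does not satisfy the maximal inequality, then there is a $p$-bounded $f$, computable from $T$, on which $T$ diverges at every point.
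\end{lemma}

\begin{proof}
Write $T^*_{L,N}g$ for the maximum of the $|T_ng|$ with $n\le N$ and $\ell(n)\ge L$.

\begin{claim}
For each polynomial $h$, each $L$ and each $\eta>0$, there are $N$ and a polynomial $h'$ such that $\|h'-h\|_p<\eta$ and $\inf_xT^*_{L,N}h'(x)>L$.
\end{claim}

\begin{proofclaim}
Let $R$ and $C$ be large integers, to be specified below. As the maximal inequality fails, there are a rational step function $g$, a number $N_0$, and a finite union $B$ of cubes of one rank $m$, such that $\lambda(B)>C\|g\|_p$ and $T^*g>1$ on $B$. Here $T^*$ stands for $T^*_{L,N_0}$. Let $J=\lceil R/\lambda(B)\rceil$ and
\[
G(x)=3(L+1)\sum_{i<J}\omega_i\,g(x-y_i).
\]
The $\omega_i\in\{1,\dots,R\}$ and the $y_i\in(2^{-m}\Z/\Z)^d$ are chosen uniformly and independently, so the probability space is finite. We always have $\|G\|_p\le6(L+1)R^2/C$.

Fix $x$. The probability that $x$ lies in no $B+y_i$ is at most $(1-\lambda(B))^J\le1/R$. Suppose that $x\in B+y_i$, and fix all choices except $\omega_i$. For one of the operators $T_n$ occurring in $T^*$, distinct values of $\omega_i$ give values of $T_n(h+G)(x)$ at distance more than $3(L+1)$. So at most one value of $\omega_i$ has $T^*(h+G)(x)\le L+1$. Altogether, this inequality has probability at most $2/R$.

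Take a rank at which each of the finitely many functions $T^*(h+G)$ varies by less than $1/2$ on every cube. Apply the estimate to one corner of each cube, and average. We obtain a choice of $G$ and a finite union $A$ of cubes such that $\lambda(A)\le2/R$ and $T^*(h+G)>L+1/2$ outside $A$.

Approximate $G$ in $L^p$ by a polynomial $G'$, so closely that $T^*(h+G')>L+1/4$ outside $A$ and $\|G'\|_p\le7(L+1)R^2/C$. Choose a polynomial $\varphi$ with $|\varphi|>L+1+|h|+|G'|$ on $A$ and
\[
\|\varphi\|_p\le(L+2+\|h\|_\infty)(2/R)^{1/p}+\|G'\|_p+\eta/4.
\]
Let $h'=h+G'+e_M\varphi$. For large $M$ we have $T^*h'>L+1/8$ outside $A$. On $A$ we have $|h'|>L+1$, so $|T_nh'|>L+1/2$ on $A$ for some $n$ with $\ell(n)\ge L$. Let $N=\max(n,N_0)$. Finally, $\|h'-h\|_p<\eta$ if first $R$ and then $C$ is taken large enough.
\end{proofclaim}

The conclusion of the claim is $\Sigma^0_1$. By recursion we obtain polynomials $h_i$ and increasing numbers $N_i$ with $T^*_{i,N_i}h_i>i$ everywhere. We make $\|h_{i+1}-h_i\|_p$ so small that it is at most $2^{-i-1}$, and $\|T_n(h_{i+1}-h_i)\|_\infty\le2^{-i-1}$ for $n\le N_i$. Then $f=\lim_ih_i$ is $p$-bounded, and $T^*_{i,N_i}f>i-1$ everywhere for each $i$. So $T$ diverges on $f$ at every point.
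\end{proof}

\section{Almost sure convergence in $\WWKL$}

The usual proof of convergence from a maximal inequality approximates $f$ in norm by polynomials. In our setting the norm approximation has no modulus. Its error is controlled by the increments of a bounded increasing sequence, and the next lemma shows that this is enough.

\begin{lemma}[$\RCA$]\label{lem:product}
Let $r\ge1$ be a standard integer, $(\beta_m)$ a nondecreasing sequence in $[0,1]$, and $(V_m)$ a sequence of open subsets of $\T$. Suppose that there is $K$ such that for all $m$ and $j$,
\[
\forall m'\,[\beta_{m'}\le\beta_m+2^{-j}]\quad\to\quad\lambda(V_m)\le K4^{-j/r}.
\]
If $z_1,\dots,z_r\in\bigcap_mV_m$, then $(z_1,\dots,z_r)$ is not Martin-L\"of random relative to the two sequences.
\end{lemma}

\begin{proof}
For each $j$ and each integer $a$ with $-1\le a<2^j$, search for an $m$ such that $\beta_m>a2^{-j}$. If one is found, list the boxes of $V_m$ as long as the measure of their union is at most $K4^{-j/r}$. Call the resulting open set $V_{j,a}$. The set $W_j=\bigcup_a(V_{j,a})^r$ has measure at most $2K^r2^{-j}$. By $\Sigma^0_1$ induction there is a largest $a$ for which the search succeeds. For this $a$ the whole of $V_m$ is listed. So $(z_1,\dots,z_r)\in W_j$ for every $j$.
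\end{proof}

For $p>1$ let $\theta=\max(p,q)$, and for $p=1$ let $\theta=2$. If $p>1$, Clarkson's inequalities \cite{Clarkson} give
\[
\|(u+v)/2\|_p^\theta+\|(u-v)/2\|_p^\theta\le\max(\|u\|_p,\|v\|_p)^\theta.
\]
For step functions these are elementary inequalities between finite sums, provable in $\RCA$. Take $u=f_m$ and $v=f_{m'}$ with $m\le m'$. Since $E_m$ is a contraction that maps both $v$ and $(u+v)/2$ to $u$, we obtain
\begin{equation}\label{eq:clarkson}
\|f_{m'}-f_m\|_p^\theta\le2^\theta\bigl(\|f_{m'}\|_p^\theta-\|f_m\|_p^\theta\bigr).
\end{equation}

\begin{theorem}[$\WWKL$]\label{thm:as}
Let $T$ be a method that satisfies the maximal inequality, and that is local if $p=1$. Then $T$ converges almost surely on every $p$-bounded function.
\end{theorem}

\begin{proof}
By the completeness theorem we may work in a countable model $(M,\mathcal S)$ of $\WWKL$. Let $f$ be $p$-bounded, say $\|f\|_p\le1$, and let $U$ be open of measure less than $1$. We need a point of convergence outside $U$.

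Pass to the extension $(M,\widehat{\mathcal S})$ given by (F2). If $p=1$, let $F$ be the primitive of $f$. Apply (F1) to $\pm\mathrm{Re}\,F$ and $\pm\mathrm{Im}\,F$ and add the results. This gives a nondecreasing $G\in\widehat{\mathcal S}$ such that $|F(b)-F(a)|\le G(b)-G(a)$ for rational $a<b$. If $p>1$, no $G$ is needed.

Let $r=\lceil2\theta\rceil$. The set of $r$-tuples with a coordinate in $U$ has measure less than $1$. So by (F2) and (F3) there is a tuple $(z_1,\dots,z_r)\in\mathcal S$, Martin-L\"of random relative to $T,f,G,U$, with no coordinate in $U$. From now on we reason in the extension. Convergence at a given point is arithmetical, so it passes back to $(M,\mathcal S)$.

\begin{claim}
There are $p$-bounded functions $Q_m$ and a nondecreasing sequence $(\beta_m)$ in $[0,1]$, computable from $f$ and $G$, and a constant $K$, such that
\begin{enumerate}
\item[(a)] $T$ converges on each $Q_m$ at each $z_i$;
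\item[(b)] if $\beta_{m'}\le\beta_m+2^{-j}$ for all $m'$, then $\|f-Q_m\|_p\le K2^{-j/\theta}$.
\end{enumerate}
\end{claim}

\begin{proofclaim}
\emph{Case 1: $p>1$.} Let $Q_m$ be a polynomial with $\|Q_m-f_m\|_p\le2^{-m}$, and let $\beta_m=(\|f_m\|_p^\theta+1-2^{-m})/2$. Then (a) holds by the definition of a method, and (b) follows from \eqref{eq:clarkson}.

\emph{Case 2: $p=1$.} For a dyadic interval $I$ let $\Delta(I)$ be the increment of $G$ over $I$. The intervals with $\Delta(I)>a|I|$ cover a set of measure at most $\Delta([0,1])/a$. Since the $z_i$ are random, there is an integer $a$ such that $\Delta(I)\le a|I|$ for all dyadic $I$ containing some $z_i$.

Computably in $G$, mark some dyadic intervals so that marked ones have $\Delta(I)>a|I|$ and unmarked ones have $\Delta(I)<(a+1)|I|$. Let $\mathcal I$ be the set of maximal marked intervals. None of them contains any $z_i$, so each has an unmarked parent. Let $g=(g_m)$ be the martingale $(f_m)$ stopped at the intervals of $\mathcal I$. Then $|g_m|\le2a+2$.

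For $I\in\mathcal I$ let $b_I$ be the $1$-bounded function whose primitive is $F$ minus its chord on $I$, and $0$ elsewhere. We have $\|b_I\|_1\le2\Delta(I)$. If $\mathcal I_m$ is the set of intervals in $\mathcal I$ of rank at most $m$, then $f_m=g_m+\sum_{I\in\mathcal I_m}(b_I)_m$. Choose polynomials $P_m$ with $\|P_m-g_m\|_2\le2^{-m}$, and put
\[
Q_m=P_m+\sum_{I\in\mathcal I_m}b_I,\qquad
\beta_m=c\Bigl(\|g_m\|_2^2+\sum_{I\in\mathcal I_m}\Delta(I)+1-2^{-m}\Bigr).
\]
The rational $c>0$ is chosen so that $\beta_m\le1$ for all $m$. Each $z_i$ has positive distance from $\bigcup\mathcal I_m$, so (a) follows from locality. For $m'\ge m$,
\[
\|f_{m'}-E_{m'}Q_m\|_1\le\bigl(\|g_{m'}\|_2^2-\|g_m\|_2^2\bigr)^{1/2}
+2\sum_{I\in\mathcal I_{m'}\setminus\mathcal I_m}\Delta(I)+2^{-m}.
\]
This gives (b).
\end{proofclaim}

Suppose that $T$ diverges on $f$ at every $z_i$. As $r$ is standard, there is one rational $\eps>0$ such that at each $z_i$ the values $T_nf(z_i)$ oscillate by more than $3\eps$ above every level. Let $L$ be as in the maximal inequality, and let $V_m=\{T_L^*(f-Q_m)>\eps\}$. By (a), each $z_i$ lies in each $V_m$. By (b) and \eqref{eq:max}, Lemma~\ref{lem:product} applies. This contradicts the randomness of the tuple.
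\end{proof}

Our first main theorem follows.

\begin{theorem}\label{thm:RM}
$\RCA$ proves that the following are equivalent for every method $T$, assumed to be local if $p=1$.
\begin{enumerate}
\item $\WWKL$ holds and $T$ satisfies the maximal inequality.
\item $T$ converges almost surely on every $p$-bounded function.
\item For every $p$-bounded function there is a point at which $T$ converges on it.
\end{enumerate}
\end{theorem}

\begin{proof}
1 $\Rightarrow$ 2 is Theorem~\ref{thm:as}, and 2 $\Rightarrow$ 3 holds because the empty set has measure $0$. Assume 3. The maximal inequality follows from Lemma~\ref{lem:stein}. If $\WWKL$ fails, then the universal Martin-L\"of test relative to some set captures every point. Lemma~\ref{lem:test} now contradicts 3.
\end{proof}

In the standard model with all sets, the theorem says that $T$ is valid if and only if it satisfies the maximal inequality. Since that inequality is arithmetical, we obtain the following.

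\begin{corollary}\label{cor:omega}
Let $T$ be a computable method, local if $p=1$. If $T$ is valid, then statements 2 and 3 each hold in an $\omega$-model of $\RCA$ if and only if it is a model of $\WWKL$. If $T$ is not valid, then it diverges everywhere on some computable $p$-bounded function.
\end{corollary}

For instance, for each rational $p>1$, the Carleson--Hunt theorem is equivalent to $\WWKL$ over $\RCA$ plus one true $\Pi^0_1$ sentence.

\section{Convergence at random points}

For the rest of the paper we work in the standard model and assume $p>1$. Lemma~\ref{lem:product} tolerates any power of $\beta-\beta_m$ as a bound on the measure. An Oberwolfach test needs the first power, which \eqref{eq:max} and \eqref{eq:clarkson} do not give. We gain it by discarding a small effectively open set.

\begin{lemma}\label{lem:linear}
Let $T$ be a valid computable method, $f$ a computable $p$-bounded function, and $z$ a Martin-L\"of random point. There are a level $L$, an effectively open set $O\not\ni z$, a computable sequence of polynomials $P_m$ with $\|P_m-f_m\|_p\le4^{-m}$, and a bounded increasing computable sequence $(\gamma_m)$, with the following property. For each rational $\eps>0$ there is $K$ such that
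\begin{equation}\label{eq:linear}
\lambda\bigl(\{T_L^*(P_{m'}-P_m)>\eps\}\setminus O\bigr)\le K(\gamma_{m'}-\gamma_m)\qquad(m<m').
\end{equation}
The set $O$ is the union of a computable increasing sequence $(O_t)$ of finite unions of interiors of cubes.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:RM}, \eqref{eq:max} holds for some $L$ and $C$. Write $T^*=T_L^*$ and $\sigma=\max(p,2)$. Constants $K_1,K_2,\dots$ depend only on $T$, $f$ and $p$. Let $W=1+\sup_m|f_m|$, which is in $L^p$ by Doob's inequality. For bounded $g$ define
\[
\Phi(g)=\begin{cases}\int|g|^2\,W^{p-2}\,d\lambda&\text{if }p\le2,\\ \|g\|_2^2+\|g\|_p^p&\text{if }p>2.\end{cases}
\]
For polynomials $g$, $\Phi(g)$ is the limit of a decreasing sequence of rationals $\Phi_t(g)$, computable uniformly in $g$. In the first case this uses $p-2\le0$ and the approximation of $W$ from below. Put
\[
\gamma_m=\|f_m\|_p^p+\|f_m\|_{\min(p,2)}^2+1-2^{-m}.
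\]

\begin{claim}\label{cl:additive}
$\Phi(f_{m'}-f_m)\le K_1(\gamma_{m'}-\gamma_m)$ for $m<m'$.
\end{claim}

\begin{proofclaim}
For $p>2$, use \eqref{eq:clarkson} and the orthogonality of martingale differences. For $p\le2$, the Hessian of $u\mapsto|u|^p$ on $\R^2\setminus\{0\}$ is at least $p(p-1)|u|^{p-2}$ times the identity. By Taylor's formula, if $|u|,|v|\le w$ then
\[
|v|^p-|u|^p-p|u|^{p-2}\,\mathrm{Re}\bigl(\bar u(v-u)\bigr)\ge\tfrac12p(p-1)\,|v-u|^2w^{p-2}.
\]
The linear term is read as $0$ when $u=0$. Substitute $f_m,f_{m'},W$ for $u,v,w$ and integrate. The linear term has integral $0$ because $E_mf_{m'}=f_m$.
\end{proofclaim}

\begin{claim}\label{cl:disjoint}
Let $g_1,\dots,g_J$ be polynomials with $\sum_i\Phi(g_i)\le\eta\le1$. Let $B_1,\dots,B_J$ be disjoint measurable sets with $T^*g_i>1$ on $B_i$. Then $b:=\sum_i\lambda(B_i)\le K_2\eta^{1/\sigma}$.
\end{claim}

\begin{proofclaim}
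Let $\xi_i$ be independent random signs. Note that if $T^*g(x)>1$, then for any $h$ at least one of $T^*(h+g)(x)$ and $T^*(h-g)(x)$ exceeds $1$.

Suppose that $p\le2$, and let $G=\sum_i\xi_ig_i$. For $x\in\bigcup_i B_i$ we have $T^*G(x)>1$ with probability at least $1/2$. So $b/2\le C\,\Ex\|G\|_p$ by \eqref{eq:max}. H\"older's inequality gives $\|G\|_p\le\Phi(G)^{1/2}\|W\|_p^{1-p/2}$. Since $\Ex\,\Phi(G)=\sum_i\Phi(g_i)\le\eta$, the claim follows.

Suppose that $p>2$. Let $G(x)=\sum_i\xi_ig_i(x-y_i)$, where the $y_i$ are uniformly distributed in $\T$ and all choices are independent. Any given $x$ lies in some $B_i+y_i$ with probability at least $1-e^{-b}\ge b/2$. So $b/4\le C\,\Ex\|G\|_p$. For fixed $x$, the summands of $G(x)$ are independent with mean $0$. Rosenthal's inequality \cite{Rosenthal} therefore gives
\[
\Ex\|G\|_p^p\le K_3\Bigl(\sum_i\|g_i\|_p^p+\Bigl(\sum_i\|g_i\|_2^2\Bigr)^{p/2}\Bigr)\le2K_3\eta.
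\]
The claim follows again.
\end{proofclaim}

For each $k$ we enumerate an open set $O^k$. List the pairs $(g,B)$, where $g$ is a polynomial and $B$ is a finite union of interiors of cubes on whose closures $T^*g>1$ has been verified. Let each pair be listed infinitely often. At stage $t$ consider the $t$-th pair. If the part of $B$ not yet in $O^k$ has measure greater than $2^k\Phi_t(g)$, put $B$ into $O^k$.

The new parts are disjoint, so the polynomials $g_i$ at which we act satisfy $\sum_i\Phi(g_i)\le2^{-k}$. By Claim~\ref{cl:disjoint}, $\lambda(O^k)\le K_22^{-k/\sigma}$. As $z$ is Martin-L\"of random, $z\notin O:=O^k$ for some $k$.

Every listed pair satisfies $\lambda(B\setminus O)\le2^k\Phi(g)$. Otherwise we would eventually act on it, and then $B\subseteq O$. Consequently, for every polynomial $g$,
\begin{equation}\label{eq:nikishin}
\lambda(\{T^*g>1\}\setminus O)\le2^k\Phi(g).
\end{equation}
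Choose $P_m$ computably with $\|P_m-f_m\|_\sigma\le4^{-m}$. Since $\gamma_{m'}-\gamma_m\ge2^{-m-1}$, Claim~\ref{cl:additive} gives $\Phi(P_{m'}-P_m)\le K_4(\gamma_{m'}-\gamma_m)$. Now apply \eqref{eq:nikishin} to $(P_{m'}-P_m)/\eps$.
\end{proof}

\begin{proposition}\label{prop:suff}
Every valid computable method converges on every computable $p$-bounded function at every Oberwolfach random point.
\end{proposition}

\begin{proof}
Suppose that $T$ diverges on $f$ at a Martin-L\"of random point $z$, and apply Lemma~\ref{lem:linear}. Since $T$ converges on each $P_m$, there is a rational $\eps>0$ such that $z\in V_m:=\{T_L^*(f-P_m)>\eps\}$ for all $m$. For each $n$ we have $T_nP_{m'}\to T_nf$ as $m'\to\infty$. So \eqref{eq:linear} and Fatou's lemma give $\lambda(V_m\setminus O)\le K(\gamma-\gamma_m)$, where $\gamma=\lim_m\gamma_m$.

Let $U_m=\bigcap_{j\le m}V_j\setminus\overline{O_m}$. These sets are decreasing and uniformly effectively open. They contain $z$, which lies on the boundary of no cube. Moreover
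\[
\lambda(U_m)\le K(\gamma-\gamma_m)+\lambda(O)-\lambda(O_m).
\]
So they form a left-c.e.\ bounded test, with $\beta_m=K\gamma_m+\lambda(O_m)$.
\end{proof}

A sequential method has a \emph{computable rate} if from a polynomial $P$ and a rational $\eps>0$ one can compute $N$ such that $\|T_nP-P\|_\infty\le\eps$ for $n\ge N$. All the classical summation methods in Section~2 have this property.

\begin{theorem}\label{thm:ML}
Let $T$ be a computable sequential method with a computable rate. The following are equivalent for $z\in\T$.
\begin{enumerate}
\item $T$ is valid and $z$ is Martin-L\"of random.
\item $T$ converges at $z$ on every computable $p$-bounded function.
\end{enumerate}
\end{theorem}

\begin{proof}
2 $\Rightarrow$ 1 follows from Corollary~\ref{cor:omega} and Lemma~\ref{lem:test}. Assume 1, let $f$ be computable, and apply Lemma~\ref{lem:linear}. Alternately choose terms of computable increasing sequences $(m_i)$ and $(n_i)$, with $n_0\ge L$, so that
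\begin{align*}
\|T_nP_{m_i}-P_{m_i}\|_\infty&\le2^{-i}\quad\text{for }n\ge n_i,\\
\|T_n(f-P_{m_{i+1}})\|_\infty&\le2^{-i}\quad\text{for }n<n_i.
\end{align*}
Let $h_i=\max_{n_i\le n<n_{i+1}}|T_n(P_{m_{i+2}}-P_{m_i})|$. For $n_i\le n<n_{i+1}$ we then have
\[
|T_nf(z)-P_{m_i}(z)|\le h_i(z)+2^{1-i}.
\]

We show that $h_i(z)\to0$. Fix a rational $\eps>0$. The $h_i$ are uniformly computable continuous functions, so we can compute finite unions $D_i$ of cubes with $\{h_i\ge2\eps\}\subseteq D_i\subseteq\{h_i>\eps\}$. By \eqref{eq:linear} we can find $t(i)$ such that
\[
\lambda(D_i\setminus O_{t(i)})<K(\gamma_{m_{i+2}}-\gamma_{m_i})+2^{-i}.
\]
These bounds are summable. Up to boundaries of cubes, the sets $D_i\setminus O_{t(i)}$ therefore form a Solovay test. Since $z\notin O$, it follows that $z\in D_i$ for only finitely many $i$.

The sets $\{|P_m-f_m|>2^{-m}\}$ give another Solovay test, so $P_m(z)-f_m(z)\to0$. Finally, $(f_m)$ is a computable $L^1$-bounded martingale. By Doob's maximal and upcrossing inequalities, its supremum and its numbers of strict upcrossings give Martin-L\"of tests, so it converges at $z$. Hence $T_nf(z)$ converges to $\lim_mf_m(z)$.
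\end{proof}

For example, $z$ is Martin-L\"of random if and only if the symmetric partial sums of $\sum_jc_je^{2\pi ijz}$ converge for every computable square-summable sequence $(c_j)_{j\in\Z}$.

\section{Characterising Oberwolfach randomness}

We now show that Proposition~\ref{prop:suff} cannot be improved. The function we build is a sum of narrow spikes near the origin, of $L^p$-masses $\delta_t$. A kernel collects the spikes with indices in a finite set $S$ and moves their effect to a cube $Q$. The following definition isolates what is needed for the resulting method to be valid.

\begin{definition}\label{def:scheme}
A \emph{scheme} consists of a computable sequence of rationals $\delta_t\ge0$ with finite sum, and a c.e.\ set of \emph{requests} $(Q,S)$. Here $Q$ is a cube of some rank $s$, and $S$ is a finite set of integers $t\ge s$ with $\delta(S):=\sum_{t\in S}\delta_t>0$. We require that each cube occur in at most one request, and that for some constant $C$ and every request $(Q,S)$,
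\begin{equation}\label{eq:scheme}
\lambda\Bigl(\bigcup\{Q'\colon(Q',S')\text{ is a request},\ S'\cap S\ne\emptyset,\ \delta(S')\le\delta(S)\}\Bigr)\le C\delta(S).
\end{equation}
The scheme \emph{captures} $z$ if $z\in Q$ for infinitely many requests $(Q,S)$.
\end{definition}

\begin{lemma}\label{lem:capture}
Every point that is not Oberwolfach random is captured by some scheme.
\end{lemma}

\begin{proof}
Let $z$ be such a point. There are three cases.

\smallskip\noindent
\textbf{Case 1.} $z$ is not Martin-L\"of random. Then there is a c.e.\ set of cubes with summable measures, infinitely many of which contain $z$. Enumerate it without repetition, at most one cube per stage, so that a cube $Q_t$ enumerated at stage $t$ has rank at most $t$. Let $\delta_t=\lambda(Q_t)$ and request $(Q_t,\{t\})$. At idle stages let $\delta_t=0$. Condition \eqref{eq:scheme} holds with $C=1$.

\smallskip\noind\textbf{Case 2.} $z$ is Martin-L\"of random and computes $\emptyset'$. Take $\mathcal P$ as in (F4). Enumerate its complement as a union of cubes $A_t$ with disjoint interiors, where $A_t$ has rank at most $t$. Let $\delta_t=\lambda(A_t)$, again allowing idle stages. Each cylinder lies in a cube of at most $2^d$ times its measure. So there is a rational $\eps>0$ such that for infinitely many cubes $Q\ni z$, the $A_t$ contained in $Q$ have total measure greater than $\eps\lambda(Q)$.

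For each cube $Q$, search for a finite set $S\subseteq\{t\colon A_t\subseteq Q\}$ with $\delta(S)>\eps\lambda(Q)$. Request $(Q,S)$ for the first one found. The elements of $S$ are at least the rank of $Q$, and $z$ is captured. A cube $Q'$ occurring in \eqref{eq:scheme} shares some $A_t$ with $Q$, so one of $Q,Q'$ contains the other. Also $\eps\lambda(Q')<\delta(S)$. The union in \eqref{eq:scheme} is thus a single cube, of measure less than $\delta(S)/\eps$.

\smallskip\noindent
\textbf{Case 3.} $z$ is Martin-L\"of random and does not compute $\emptyset'$. Let $(U_n)$ be a left-c.e.\ bounded test containing $z$, with rational $\beta_n$. Add to $(\beta_n)$ a strictly increasing computable approximation of Chaitin's $\Omega$. We may thus assume that $(\beta_n)$ is strictly increasing, that $\lambda(U_n)<\beta-\beta_n$, and that $\beta$ computes $\emptyset'$.

First we slow down the enumeration of the test. For $n<r$, let $V_{n,r}$ be the union of the cubes of rank $r$ that are seen by stage $r$ to lie in each of $U_0,\dots,U_n$. For $n\ge r$ let $V_{n,r}=\emptyset$. Let $r(s)$ be the largest $r\le s$ such that $\lambda(V_{n,r})\le\beta_s-\beta_n$ for all $n<r$. Then $r(s)$ increases to infinity. The sets $U_{n,s}=V_{n,r(s)}$ decrease with $n$, increase with $s$ to $U_n$, and satisfy
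\begin{equation}\label{eq:slow}
\lambda(U_{n,s})\le\beta_s-\beta_n\qquad(n\le s).
\end{equation}

Let $\delta_t=\beta_{t+1}-\beta_t$. Suppose that a cube $Q$ of rank $s$ is contained in $U_{n,s}$ for some $n<s$, and take the largest such $n$. Search for the least $u>s$ with $\beta_u-\beta_s\ge\beta_s-\beta_n$. If it is found, request $(Q,S)$ with $S=\{s,\dots,u-1\}$. Note that $[\beta_n,\beta_u]$ has length at most $2\delta(S)$.

To check \eqref{eq:scheme}, consider finitely many of the requests $(Q',S')$ occurring there, with parameters $n',s',u'$. Each interval $[\beta_{n'},\beta_{u'}]$ meets $[\beta_s,\beta_u]$ and has length at most $2\delta(S)$. So all of them lie in one interval of length $5\delta(S)$. Let $n_0$ be the least $n'$ and $s_0$ the largest $s'$. All the $Q'$ lie in $U_{n_0,s_0}$, which has measure at most $5\delta(S)$ by \eqref{eq:slow}.

Let $s(n)$ be the least $s>n$ with $z\in U_{n,s}$. This function is computable from $z$. If $\beta-\beta_{s(n)}\le(\beta-\beta_n)/2$ for almost all $n$, then $z$ computes $\beta$ by iterating it, contrary to the case assumption. So $\beta-\beta_{s(n)}>\beta_{s(n)}-\beta_n$ for infinitely many $n$. For each such $n$, the search succeeds for the cube of rank $s(n)$ that contains $z$. Hence $z$ is captured.
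\end{proof}

\begin{lemma}\label{lem:realise}
For each scheme there are a valid computable sequential method $T$ with nonnegative kernels, and a nonnegative computable $p$-bounded function $f$, such that $T$ diverges on $f$ at every captured point.
\end{lemma}

\begin{proof}
Choose computably integers $1=H_0<H_1<\cdots$ and dyadic rationals $r_t>0$, with $r_0\le1/2$ and $r_{t+1}\le r_t/2$, such that the numbers $\rho_t=r_t^d$ satisfy
\begin{equation}\label{eq:scales}
H_t\,\rho_t^{1/p}\le2^{-dt}\qquad\text{and}\qquad\rho_t^{-1/q}H_{t+1}^{1-p}\le2^{-dt}.
\end{equation}
The order of choice is $r_0,H_1,r_1,H_2,\dots$. The boxes $B_t=(r_t,2r_t)^d$ are disjoint and have measure $\rho_t$. Let
\[
f=\sum_t(\delta_t/\rho_t)^{1/p}\,\ind_{B_t}.
\]
Then $\|f\|_p^p=\sum_t\delta_t<\infty$. The series converges geometrically in $L^1$, so the dyadic averages of $f$ form a computable $p$-bounded function.

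For $h\in L^p$, a request $(Q,S)$ and a rational point $y\in Q$, put
\[
a_th(w)=\rho_t^{-1/q}\int_{w+B_t}h\,d\lambda,\qquad
R_{Q,S,y}h(x)=\frac1{\delta(S)}\sum_{t\in S}\delta_t^{1/q}\,a_th(x-y).
\]
This operator is convolution with a nonnegative computable kernel. Since $a_tf(0)=\delta_t^{1/p}$, we have $R_{Q,S,y}f(y)=1$. By effective uniform continuity we can compute, for each request, a finite set of points $y\in Q$ such that the sets $\{R_{Q,S,y}f>1/2\}$ cover $Q$. List the resulting operators as $(R_n)$, with $R_n=0$ at idle stages. The \emph{rank} of such an operator is that of its cube. Only finitely many operators have any given rank.

H\"older's inequality gives
\begin{equation}\label{eq:holder}
|R_{Q,S,y}h(x)|\le\delta(S)^{-1/p}\Bigl(\sum_{t\in S}|a_th(x-y)|^p\Bigr)^{1/p}.
\end{equation}
If $Q$ has rank $s$, then $2^{-ds}\le C\delta(S)$ by \eqref{eq:scheme}. Hence
\begin{equation}\label{eq:small}
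\delta(S)^{-1/p}\sum_{t\in S}2^{-dt}\le2C^{1/p}\,2^{-ds/q},
\end{equation}
which tends to $0$ as $s\to\infty$. For the constant function $1$ we have $a_t1=\rho_t^{1/p}\le2^{-dt}$. So the kernels of the $R_n$ tend to $0$ in $L^1$.

\begin{claim}
For every $h\in L^p$, $R_nh\to0$ almost everywhere.
\end{claim}

\begin{proofclaim}
We may assume that $h\ge0$ and $\|h\|_p\le1$. Let $Y_t=\{H_t<h\le H_{t+1}\}$. These sets are disjoint, and $\int_{h>H_{t+1}}h\,d\lambda\le H_{t+1}^{1-p}$. Split the integral defining $a_th$ into the parts where $h\le H_t$, where $h>H_{t+1}$, and the part over $Y_t$. By \eqref{eq:scales} and H\"older's inequality,
\begin{equation}\label{eq:split}
a_th(w)\le2\cdot2^{-dt}+\Bigl(\int_{(w+B_t)\cap Y_t}h^p\,d\lambda\Bigr)^{1/p}.
\end{equation}

Fix $\eps>0$, and let $D(S,w)=\bigcup_{t\in S}\bigl((w+B_t)\cap Y_t\bigr)$. For a request $(Q,S)$ and $w\in\T$, call the triple $(Q,S,w)$ \emph{heavy} if
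\[
\int_{D(S,w)}h^p\,d\lambda>\eps^p\delta(S).
\]
Let $V_{s_0}$ be the open set of $x$ such that $R_nh(x)>2\eps$ for some operator of rank at least $s_0$. Suppose that $s_0$ is large. By \eqref{eq:holder}, \eqref{eq:small} and \eqref{eq:split}, each $x\in V_{s_0}$ then lies in $w+Q$ for a heavy triple of rank at least $s_0$, namely one with $w=x-y$.

Write $jQ$ for the concentric $j$-fold dilate of $Q$. Any compact subset of $V_{s_0}$ is covered by finitely many sets $w+3Q$ coming from such triples. Go through these triples in order of decreasing $\delta(S)$. Keep a triple if its set $D(S,w)$ is disjoint from those of the triples already kept.

Consider any triple $(Q',S',w')$ from the finite list. Then $D(S',w')$ meets $D(S,w)$ for a kept triple $(Q,S,w)$ with $\delta(S')\le\delta(S)$. Because the $Y_t$ are disjoint, there is $t\in S\cap S'$ such that $w+B_t$ meets $w'+B_t$. So $w$ and $w'$ differ by at most $r_t\le2^{-t}$ in each coordinate. This is at most the side of $Q'$, as $t\in S'$. Therefore $w'+3Q'\subseteq w+5Q'$.

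For any family of cubes, the union of their $5$-fold dilates has at most $5^d$ times the measure of their union, as one sees by passing to the maximal cubes. So by \eqref{eq:scheme}, the compact set has measure at most
\[
5^dC\sum_{\text{kept}}\delta(S)\le5^dC\eps^{-p}\sum_{\text{kept}}\int_{D(S,w)}h^p\,d\lambda
\le5^dC\eps^{-p}\int_{h>H_{s_0}}h^p\,d\lambda.
\]
Hence $\lambda(V_{s_0})\to0$ as $s_0\to\infty$. As each rank occurs only finitely often, $\limsup_nR_nh\le2\eps$ almost everywhere.
\end{proofclaim}

Let $A_nh(x)$ be the average of $h$ over the box of side $2^{-n}$ centred at $x$. Put $T_{2n}=A_n$ and $T_{2n+1}=A_n+R_n$. This is a computable sequential method, since the kernels of the $R_n$ tend to $0$ in $L^1$. It is valid by the claim and the Lebesgue differentiation theorem. If $z$ is captured, then $T_{2n+1}f(z)-T_{2n}f(z)>1/2$ for infinitely many $n$.
\end{proof}

We arrive at our second main theorem.

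\begin{theorem}\label{thm:OW}
Let $p>1$. The following are equivalent for $z\in\T$.
\begin{enumerate}
\item $z$ is Oberwolfach random.
\item Every valid computable method converges at $z$ on every computable $p$-bounded function.
\item Every valid computable sequential method with nonnegative kernels converges at $z$ on every nonnegative computable $p$-bounded function.
\item $z$ is Martin-L\"of random, and some $K$-trivial set is not computable from $z$.
\end{enumerate}
\end{theorem}

\begin{proof}
1 $\Rightarrow$ 2 is Proposition~\ref{prop:suff}, and 3 is a special case of 2. The implication 3 $\Rightarrow$ 1 follows from Lemmas~\ref{lem:capture} and~\ref{lem:realise}. The equivalence of 1 and 4 is proved in \cite{BGKNT}.
\end{proof}

In particular, the set of points satisfying 2 does not depend on $p$. Among the Martin-L\"of random points, membership in it depends only on the Turing degree.

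\begin{remark}
Theorems~\ref{thm:ML} and~\ref{thm:OW} are compatible because a request of small rank may appear at a very late stage, so the method of Lemma~\ref{lem:realise} need not have a computable rate. By Corollary~\ref{cor:omega}, the $\omega$-models of $\RCA$ do not register this difference. That method also depends on the scheme, and its kernels need not be supported near the origin. We have not determined which randomness notion results from admitting only valid methods whose supports shrink to $0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADR} J.~Avigad, E.~Dean and J.~Rute. Algorithmic randomness, reverse mathematics, and the dominated convergence theorem. \emph{Ann. Pure Appl. Logic} 163 (2012).

\bibitem{BGKNT} L.~Bienvenu, N.~Greenberg, A.~Ku\v{c}era, A.~Nies and D.~Turetsky. Coherent randomness tests and computing the $K$-trivial sets. \emph{J. Eur. Math. Soc.} 18 (2016).

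\bibitem{BHMN} L.~Bienvenu, R.~H\"olzl, J.~S. Miller and A.~Nies. Denjoy, Demuth and density. \emph{J. Math. Log.} 14 (2014).

\bibitem{BMN} V.~Brattka, J.~S. Miller and A.~Nies. Randomness and differentiability. \emph{Trans. Amer. Math. Soc.} 368 (2016).

\bibitem{Carleson} L.~Carleson. On convergence and growth of partial sums of Fourier series. \emph{Acta Math.} 116 (1966).

\bibitem{Clarkson} J.~A. Clarkson. Uniformly convex spaces. \emph{Trans. Amer. Math. Soc.} 40 (1936).

\bibitem{Demuth} O.~Demuth. The differentiability of constructive functions of weakly bounded variation on pseudo numbers (in Russian). \emph{Comment. Math. Univ. Carolin.} 16 (1975).

\bibitem{FHMNN} S.~Figueira, D.~Hirschfeldt, J.~S. Miller, K.~M. Ng and A.~Nies. Counting the changes of random $\Delta^0_2$ sets. \emph{J. Logic Comput.} 25 (2015).

\bibitem{FMR} J.~Franklin, T.~McNicholl and J.~Rute. Algorithmic randomness and Fourier analysis. \emph{Theory Comput. Syst.} 63 (2019).

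\bibitem{FRR} J.~Franklin, L.~Rodriguez and D.~Rojas. Algorithmic randomness in harmonic analysis. arXiv:2601.03239 (2026).

\bibitem{Hunt} R.~A. Hunt. On the convergence of Fourier series. In \emph{Orthogonal Expansions and their Continuous Analogues}, Southern Illinois University Press, 1968.

\bibitem{JMZ} B.~Jessen, J.~Marcinkiewicz and A.~Zygmund. Note on the differentiability of multiple integrals. \emph{Fund. Math.} 25 (1935).

\bibitem{Khan} M.~Khan. Lebesgue density and $\Pi^0_1$ classes. \emph{J. Symb. Log.} 81 (2016).

\bibitem{MNZ} K.~Miyabe, A.~Nies and J.~Zhang. Using almost-everywhere theorems from analysis to study randomness. \emph{Bull. Symb. Log.} 22 (2016).

\bibitem{NS} A.~Nies and P.~Shafer. Randomness notions and reverse mathematics. \emph{J. Symb. Log.} 85 (2020).

\bibitem{NTY} A.~Nies, M.~Triplett and K.~Yokoyama. The reverse mathematics of theorems of Jordan and Lebesgue. \emph{J. Symb. Log.} 86 (2021).

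\bibitem{Nikishin} E.~M. Nikishin. Resonance theorems and superlinear operators. \emph{Russian Math. Surveys} 25 (1970).

\bibitem{OSTTW} R.~Oberlin, A.~Seeger, T.~Tao, C.~Thiele and J.~Wright. A variation norm Carleson theorem. \emph{J. Eur. Math. Soc.} 14 (2012).

\bibitem{PRS} N.~Pathak, C.~Rojas and S.~G. Simpson. Schnorr randomness and the Lebesgue differentiation theorem. \emph{Proc. Amer. Math. Soc.} 142 (2014).

\bibitem{Rosenthal} H.~P. Rosenthal. On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables. \emph{Israel J. Math.} 8 (1970).

\bibitem{SOSOA} S.~G. Simpson. \emph{Subsystems of Second Order Arithmetic}. Second edition, Cambridge University Press, 2009.

\bibitem{SY} S.~G. Simpson and K.~Yokoyama. A nonstandard counterpart of WWKL. \emph{Notre Dame J. Form. Log.} 52 (2011).

\bibitem{Stein} E.~M. Stein. On limits of sequences of operators. \emph{Ann. of Math.} 74 (1961).

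\bibitem{Veltri} J.~Veltri. Effective recurrence for computable measure-preserving transformations. arXiv:2609.12402 (2026).

\bibitem{Vyugin} V.~V. V'yugin. Ergodic theorems for individual random sequences. \emph{Theoret. Comput. Sci.} 207 (1998).

\bibitem{YS} X.~Yu and S.~G. Simpson. Measure theory and weak K\"onig's lemma. \emph{Arch. Math. Logic} 30 (1990).

\end{thebibliography}

\end{document}
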